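\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\renewcommand{\Pr}{\operatorname*{\mathbf{Pr}}}
\DeclareMathOperator*{\E}{\mathbb E}
\newcommand{\ed}{\mathsf{ed}}
\newcommand{\LCE}{\mathsf{LCE}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bin}{\{0,1\}}
\newcommand{\Qscr}{\mathscr{Q}}
\newcommand{\Ecal}{\mathcal{E}}

\title{A Simpler Sketching Algorithm for Edit Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

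\begin{abstract}
We give a short proof that edit distance has sketches of size $\tilde O(k^3)$. Two parties with public randomness hold strings $x,y\in\Sigma^n$, and each sends one message to a referee. If $\ed(x,y)\le k$, the referee must find an optimal edit sequence from $x$ to $y$ with probability $1-\delta$.

Jin, Nelson, and Wu (STACS 2021) showed that messages of $O(k^3\log^2(n/\delta)\log n)$ bits suffice, with a streaming encoder and a $\poly(k\log(n/\delta))$-time decoder. We reprove their theorem in full, with one factor $\log(n/\delta)$ lowered to $\log(1/\delta)$. Earlier sketches rely on a random walk or on a multi-level grammar decomposition. Ours cuts each string from left to right by a single hashing rule, and three short estimates show that the rule works.
\end{abstract}

\section{Introduction}\label{sec:intro}

The edit distance $\ed(x,y)$ counts the fewest insertions, deletions, and substitutions that turn a string $x$ into a string $y$. We study how to compute it from short summaries of $x$ and $y$, each made without looking at the other string.

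Belazzougui and Zhang \cite{BZ16} first showed that summaries of $\poly(k\log n)$ bits suffice when $\ed(x,y)\le k$. Their bound was $\tilde O(k^8)$.\footnote{The notation $\tilde O(\cdot)$ suppresses factors polylogarithmic in $n$.} Jin, Nelson, and Wu \cite{JNW21} lowered it to $\tilde O(k^3)$, and Kociumaka, Porat, and Starikovskaya \cite{KPS21} to $\tilde O(k^2)$. Bhattacharya and Kouck\'y \cite{BK23} reached $\tilde O(k^2)$ by a different method, on which Kouck\'y and Saks \cite{KS24} built a sketch of size $k\cdot2^{O(\sqrt{\log n\log\log n})}$. We use the formulation of the problem in \cite{JNW21}.

\begin{definition}[Problem $\Qscr_{n,k,\delta}$]
Alice holds $x\in\Sigma^n$ and Bob holds $y\in\Sigma^n$. Each sends one bit string, called a \emph{sketch}, to a referee, and all three see the same public random bits. With probability at least $1-\delta$, the referee must
\begin{itemize}
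\item output $\ed(x,y)$ and an optimal edit sequence from $x$ to $y$, if $\ed(x,y)\le k$;
\item report ``error'', if $\ed(x,y)>k$.
\end{itemize}
\end{definition}

\paragraph{Main contribution.}
We give an elementary proof of the main theorem of \cite{JNW21}, including its streaming and running time guarantees (Theorem~\ref{thm:main}). Our sketches have $O(k^3\log n\log(n/\delta)\log(1/\delta))$ bits. The outside tools are Karp--Rabin fingerprints, set reconciliation, and the Landau--Vishkin algorithm. The aim is simplicity, and we do not match the dependence on $k$ in \cite{KPS21,BK23,KS24}.

\subsection{Proof Overview}\label{sec:overview}

\paragraph{Random walks.}
The sketches in \cite{BZ16,JNW21,KPS21} align $x$ and $y$ by the random walk of Chakraborty, Goldenberg, and Kouck\'y \cite{CGK16}. The resulting alignment need not be optimal, and most of the work goes into recovering an optimal one. For this, \cite{JNW21} analyzes the walk on self-similar strings, and \cite{KPS21} develops a compressed encoding of all cheap greedy alignments.

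\paragraph{The decomposition of \cite{BK23}.}
This is the closest work to ours, and we follow its plan. Each party cuts its string into blocks with short descriptions, so that $\ed(x,y)$ is the sum of the distances between corresponding blocks. Then at most $k$ pairs of blocks differ, and a standard sketch recovers them.

As \cite{BK23} observes, random strings are easy to cut: hash a sliding window and cut when the hash takes a rare value, as in content-defined chunking \cite{MCM01}. This fails on a string with few distinct windows, which may never be cut and yet carry many bits of information. So \cite{BK23} alternates cutting and compression for $O(\log n)$ levels, uses locally consistent coloring to compress both strings alike, and describes blocks by grammars. Maintaining the grammars as characters arrive takes a further argument.

\paragraph{Our approach.}
We repair the one-level rule directly. We use windows of length $\Theta(k)$ and ignore those with a short period, since a stretch of such windows is cheap to describe. Each remaining position should get its own independent chance to be a cut. Hashing the window together with its offset in the block would achieve that, but then one insertion would make Alice and Bob disagree.

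Instead, a position with window $w$ and offset $i$ receives $B=\Theta(k)$ lottery tickets $(w,i),\dots,(w,i+B-1)$, and the block ends at the first winning ticket. This has two effects.
\begin{enumerate}[label=(\alph*)]
\item A window with no short period cannot recur within distance $B$. So different positions of one string hold different tickets, and a cut comes soon.
\item After $e$ edits in a block, aligned offsets differ by at most $e$. So aligned positions with equal windows share all but an $O(e/B)$ fraction of their tickets. Offsets restart in every block, so these fractions add up to $O(k/B)$ over the whole string.
\end{enumerate}
Only $O(k^2)$ windows meet an edit, and with a cutting rate of $\Theta(1/k^2)$ we are likely to avoid them all. The result is at most $k$ differing pairs of blocks, each described by $\tilde O(k^2)$ bits.

To our knowledge the ticket rule and its analysis are new, but several ingredients are not. Periodic regions are set aside in a similar way in \cite{CGKK18,KK19}. Drawing fresh randomness at each step comes from \cite{CGK16}, and the symmetry argument behind (b) is that of min-hashing \cite{Bro97}. Tagging the description of a block with its fingerprint is from \cite{BK23}. The tree that locates the blocks goes back to \cite{BZ16}, and we use it in the form given in \cite{KS24}.

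\paragraph{Organization.}
Section~\ref{sec:prelim} lists the standard tools. Section~\ref{sec:sketch} defines and analyzes the cutting rule and builds the sketch. Section~\ref{sec:blocks} shows how to store and compare blocks, and Section~\ref{sec:discussion} has closing remarks.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

We write $[a..c]=\{a,\dots,c\}$ and $[n]=[1..n]$. The substring of $U$ on positions $[a..c]$ is $U[a..c]$, and $\circ$ is concatenation. We assume $n\ge2$, $1\le k\le n$, and $\delta\le1/2$. As in \cite{JNW21}, we assume $0\in\Sigma$ and $|\Sigma|\le\poly(n)$, and the public random bits are not charged to the working space. All finite fields depend only on the parameters and are fixed in advance.

\subsection{Edit Distance and Periods}

An \emph{alignment} of $U$ and $V$ writes them in two rows, with gaps inserted so that the rows have equal length and no column has two gaps. A column with two equal characters is a \emph{match}, and every other column is an \emph{edit}. Then $\ed(U,V)$ is the least number of edits in an alignment.

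Let $\LCE(i,j)$ be the length of the longest common prefix of $U[i..|U|]$ and $V[j..|V|]$.

\begin{fact}[\cite{Ukk85,LV88}]\label{fct:LV}
Given $|U|,|V|\le n$, one can find an optimal edit sequence from $U$ to $V$, or conclude that $\ed(U,V)>k$, using $O(k^2)$ queries for characters and $\LCE$ values and $\poly(k\log n)$ further time.
\end{fact}

A positive integer $\pi$ is a \emph{period} of $U$ if $U[i]=U[i-\pi]$ for all $\pi<i\le|U|$.

\begin{fact}[Weak form of \cite{FW65}]\label{fct:FW}
If two distinct strings $U,V$ of equal length have periods $\pi$ and $\pi'$ respectively, then they differ within their first $\pi+\pi'$ positions.
\end{fact}
\begin{proof}
A first mismatch at $i>\pi+\pi'$ would give
\[U[i]=U[i-\pi]=V[i-\pi]=V[i-\pi-\pi']=U[i-\pi-\pi']=U[i-\pi']=V[i-\pi']=V[i].\qedhere\]
\end{proof}

\subsection{Fingerprints and Set Reconciliation}

\begin{fact}[Fingerprints, \cite{KR87}]\label{fct:KR}
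Identify the characters with distinct nonzero elements of a prime field $\mathbb F_p$. For a uniform $r\in\mathbb F_p$, let $\varphi(U)=\sum_iU[i]\,r^{|U|-i}$. Two distinct strings of length at most $\ell$ have equal fingerprints with probability at most $\ell/p$. Appending a character updates $\varphi$ in two field operations.
\end{fact}

The next fact is standard. Appendix~\ref{app:sets} recalls its derivation from syndrome decoding.

\begin{fact}[Set reconciliation, cf.\ \cite{MTZ03}]\label{fct:sets}
Let $b,\Delta\ge1$ and $\eta\in(0,1)$. Sets $S\subseteq\bin^b$ have public-coin sketches of $O(\Delta(b+\log(1/\eta)))$ bits, computable in that much space from a stream listing each element once. Given the sketches of $S$ and $S'$, a decoder outputs a pair of sets or ``error'', and
\begin{itemize}
\item if $|S\triangle S'|\le\Delta$, it outputs $(S\setminus S',S'\setminus S)$;
\item for any $S,S'$, it outputs a different pair with probability at most $\eta$.
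\end{itemize}
The time per element and the decoding time are $\poly(\Delta,b,\log(1/\eta))$.
\end{fact}

\section{Sketches for Edit Distance}\label{sec:sketch}

We fix the following parameters:
\begin{itemize}
\item $B=20k$ is the number of tickets per position, and $L=2B+1$ is the window length;
\item $\eps$ is the largest power of two not exceeding $1/(20kBL)$;
\item $M=\lceil\ln(20n)/(\eps B)\rceil=O(k^2\log n)$.
\end{itemize}
Since $\log(1/\delta)\le\log(n/\delta)$, the following statement implies \cite[Theorem 3.1]{JNW21}.

\begin{theorem}\label{thm:main}
Problem $\Qscr_{n,k,\delta}$ can be solved with sketches of $O(k^3\log n\log(n/\delta)\log(1/\delta))$ bits, in such a way that
\begin{itemize}
\item each encoder reads its string once from left to right, spends $\poly(k\log(n/\delta))$ time per character, and uses $O(k^3\log n\log(n/\delta)\log(1/\delta))$ bits of space;
\item the referee runs in time $\poly(k\log(n/\delta))$.
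\end{itemize}
\end{theorem}

Section~\ref{sec:framework} derives the theorem from a key lemma and a construction. These are proved in Sections~\ref{sec:key} and~\ref{sec:construction}.

\subsection{General Framework}\label{sec:framework}

\begin{definition}[Windows and tickets]
Let $U$ be a string, padded by setting $U[j]=0$ for $j\le0$. The \emph{window} at position $i\in[|U|]$ is $w_i=U[i-L+1..i]$. Position $i$ is \emph{active} if $w_i$ has no period $\pi\le B$. An active position $i$ holds the $B$ \emph{tickets}
\[(w_i,i),\ (w_i,i+1),\ \dots,\ (w_i,i+B-1),\]
and an inactive position holds none. The \emph{weight} of $U$ is its number of active positions.
\end{definition}

\begin{lemma}\label{lem:disjoint}
No two positions of a string hold the same ticket.
\end{lemma}
\begin{proof}
If $i<j$ did, then $w_i=w_j$ and $j-i<B$. So $j-i$ would be a period of $w_j$, and $j$ would be inactive.
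\end{proof}

\begin{definition}[Random partition]\label{def:partition}
For $t=1,2,\dots$, \emph{lottery $t$} declares each pair in $\Sigma^L\times[n+B]$ a \emph{winner} with probability $\eps$. All these choices are independent.

The \emph{blocks} $X_1,X_2,\dots$ of $x$ are defined in order. Let $U$ be what remains of $x$ after removing $X_1\circ\dots\circ X_{t-1}$. We treat $U$ as a string on its own, with positions starting at $1$ and its own zero padding. Then $X_t$ is the shortest prefix of $U$ whose last position holds a winner of lottery $t$. If there is no such prefix, $X_t=U$. The blocks $Y_1,Y_2,\dots$ of $y$ are defined using the same lotteries.
\end{definition}

The nonempty blocks come first, and there are at most $n$ of them in each string. Concatenating alignments shows that $\ed(x,y)\le\sum_t\ed(X_t,Y_t)$ always holds.

\begin{lemma}[Key Lemma]\label{lem:key}
If $\ed(x,y)\le k$, then with probability at least $0.7$ both of the following hold.
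\begin{enumerate}[label=(\arabic*)]
\item Every block of $x$ and of $y$ has weight at most $M$.
\item $\sum_t\ed(X_t,Y_t)=\ed(x,y)$.
\end{enumerate}
\end{lemma}

\begin{construction}[Sketch for one partition]\label{con:one}
Let $\eta\in(0,1/2)$, and fix partitions of $x$ and $y$ into blocks, with the nonempty blocks first. There is a public-coin sketch with the following properties.
\begin{itemize}
\item The encoder makes one pass over its string and is told when each block ends. Its space and the sketch size are $O(k^3\log n\log(n/\eta))$ bits.
\item The time per character and the decoding time are $\poly(k\log(n/\eta))$.
\item With probability at least $1-\eta$, both of the following hold:
\begin{itemize}
\item the decoder outputs ``error'' or a sequence of at most $k$ edits that turns $x$ into $y$;
\item if all blocks have weight at most $M$ and $\sum_t\ed(X_t,Y_t)\le k$, it outputs such a sequence with exactly $\sum_t\ed(X_t,Y_t)$ edits.
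\end{itemize}
\end{itemize}
\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The parties run $\tau=\lceil\log_2(2/\delta)\rceil$ independent trials in parallel. In each trial they partition their strings by Definition~\ref{def:partition} and apply Construction~\ref{con:one}, with separate randomness and $\eta=\delta/(2\tau)$. The referee outputs the shortest edit sequence found in any trial, together with its length. If no trial gives one, the referee reports ``error''.

\paragraph*{\fbox{Running the lotteries.}}
To keep the public random string short, we look up a ticket $(w,s)$ under the name $(\psi(w),s)$, where $\psi$ is an independent fingerprint modulo a prime $p=\poly(n)$. The first $n$ lotteries then form a table of $\poly(n)$ random bits. Every window that can arise is a zero-padded substring of $x$ or $y$ of length at most $L$, and there are at most $2nL$ of these. For large enough $p$, Fact~\ref{fct:KR} makes $\psi$ injective on them with probability at least $0.9$. Given such a $\psi$, the blocks are distributed exactly as in Definition~\ref{def:partition}. So if $\ed(x,y)\le k$, a trial satisfies both items of Lemma~\ref{lem:key} with probability at least $0.9\cdot0.7>0.6$.

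\paragraph*{\fbox{Correctness.}}
With probability at least $1-\delta/2$, the guarantee of Construction~\ref{con:one} holds in all trials. If $\ed(x,y)>k$, every trial then reports ``error''. If $\ed(x,y)\le k$, then except with probability $2^{-\tau}\le\delta/2$ some trial satisfies both items of Lemma~\ref{lem:key}. That trial gives an optimal edit sequence. All sequences found are valid, so the shortest is optimal.

\paragraph*{\fbox{Size, space, and time.}}
To detect the end of a block, an encoder needs only $t$, its offset in the block, and the current window. This takes $O(k\log n)$ bits and $\poly(k\log n)$ time per character. The other costs are $\tau=O(\log(1/\delta))$ times those of Construction~\ref{con:one}, where $\log(n/\eta)=O(\log(n/\delta))$.
\end{proof}

\subsection[Proof of the Key Lemma]{Proof of Lemma~\ref{lem:key}}\label{sec:key}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
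We bound the probabilities of three bad events by $0.1$ each.

\paragraph*{\fbox{Heavy blocks.}}
Fix the lotteries before $t$, and hence the remaining suffix $U$ of $x$. If $X_t$ has weight more than $M$, then the first $M$ active positions of $U$ hold no winner of lottery $t$. By Lemma~\ref{lem:disjoint} they hold $BM$ distinct tickets, so this has probability at most $(1-\eps)^{BM}\le1/(20n)$. The same holds for $Y_t$. By a union bound over $t\in[n]$, Item (1) fails with probability at most $0.1$.

\paragraph*{\fbox{Cutting an optimal alignment.}}
Fix an optimal alignment of $x$ and $y$, with columns $1,\dots,m$. We use the lotteries to partition $[m]$ into consecutive intervals $I_1,I_2,\dots$.

Suppose $I_t$ starts at column $a$, and let $U,V$ be the strings spelled by the two rows of columns $[a..m]$. The \emph{tickets of a column} $c\ge a$ are those held by the position of $U$ or the position of $V$ in that column. There are at most $2B$ of them, and we call one \emph{shared} if both positions hold it. The interval $I_t$ ends at the first column that has a winner of lottery $t$, and we call that column a \emph{cut}. If there is no such column, $I_t$ ends at $m$. A cut is \emph{bad} if none of its shared tickets wins.

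If no cut is bad, then the rows of $I_t$ spell $X_t$ and $Y_t$ for every $t$. Indeed, by induction $U$ and $V$ are the suffixes used in step $t$ of Definition~\ref{def:partition}. Either neither holds a winner, or their first positions holding a winner both lie in the last column of $I_t$. It follows that $\sum_t\ed(X_t,Y_t)\le\ed(x,y)$, which gives Item (2). So it remains to bound the probability of a bad cut.

Let $\Ecal_{t,a,c}$ be the event that $I_t$ starts at $a$ and contains $c$. It says that the earlier lotteries lead to $a$, and that all tickets of columns $[a..c-1]$ lose lottery $t$. Call a ticket of column $c$ \emph{fresh} if it is not a ticket of any of those columns. Given $\Ecal_{t,a,c}$, the fresh tickets of $c$ win independently with probability $\eps$, and its other tickets lose.

Finally, call a column $c$ \emph{dirty} if some column in $[c-L+1..c]$ is an edit, and \emph{clean} otherwise.

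\paragraph*{\fbox{Cuts at dirty columns.}}
For fixed $c$, the events $\Ecal_{t,a,c}$ partition the probability space. Hence $c$ is a cut with probability at most $2B\eps$. There are at most $kL$ dirty columns, so the probability that any of them is a cut is at most $2kBL\eps\le0.1$.

\paragraph*{\fbox{Bad cuts at clean columns.}}
Let $c$ be clean, condition on $\Ecal_{t,a,c}$, and let $e(a,c)$ be the number of edits in columns $[a..c]$. Column $c$ matches some $U[i]$ with some $V[j]$, and
\[d:=|i-j|\le e(a,c)\le k<B.\]
The columns from $\max\{a,c-L+1\}$ to $c$ are all matches, so these two positions have the same window. If they are inactive, $c$ is not a cut. Otherwise column $c$ has $B-d$ shared tickets and $2d$ unshared ones. Applying Lemma~\ref{lem:disjoint} to both $U$ and $V$ shows that every shared ticket is fresh. So at most a $2d/(B+d)\le2e(a,c)/B$ fraction of the fresh tickets are unshared.

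Now condition also on $c$ being a cut, and pick one of its winners uniformly at random. By symmetry the pick is uniform among the fresh tickets. If the cut is bad, the pick is unshared. Therefore
\[\Pr\left[\Ecal_{t,a,c}\text{ holds and $c$ is a bad cut}\right]\le\frac{2e(a,c)}B\cdot\Pr\left[I_t=[a..c]\right].\]
We sum over all $t$, $a$, and clean $c$. Since each edit lies in exactly one interval,
\[\Pr\left[\text{some clean column is a bad cut}\right]\le\frac2B\cdot\E\Big[\sum_t\#\{\text{edits in }I_t\}\Big]\le\frac{2k}B=0.1.\qedhere\]
\end{proof}

\subsection{Sketch Construction}\label{sec:construction}

Blocks of small weight can be stored and compared cheaply. We prove this in Section~\ref{sec:blocks}.

\begin{proposition}\label{prop:blocks}
Every string $U$ of length at most $n$ and weight at most $M$ has a \emph{description}, which is a list of at most $2M+1$ items of $O(\log n)$ bits each, such that the following hold.
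\begin{enumerate}[label=(\arabic*)]
\item The description can be computed deterministically in one pass over $U$, with $O(M\log n)$ bits of space and $\poly(k\log n)$ time per character.
\item From the descriptions of $U$ and $V$, one can find an optimal edit sequence from $U$ to $V$, or conclude that $\ed(U,V)>k$, in time $\poly(k\log n)$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Construction~\ref{con:one}]
Let $h=\lceil\log_2n\rceil$, and take the complete binary tree whose leaves are the block indices $1,\dots,2^h$. Let $\#\notin\Sigma$ be a separator. For a node $v$, let $\bar X_v$ be the concatenation of $X_t\circ\#$ over the nonempty blocks below $v$, and define $\bar Y_v$ likewise. Since nonempty blocks come first, $\bar X_v=\bar Y_v$ if and only if $X_t=Y_t$ for all leaves $t$ below $v$.

There are at most $4n$ nodes, and these strings have length at most $2n$. So Fact~\ref{fct:KR} gives an $O(\log(n/\eta))$-bit fingerprint $\varphi$ that, with probability at least $1-\eta/2$, separates all pairs $\bar X_v\ne\bar Y_v$.

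\paragraph*{\fbox{Encoding.}}
If a block of $x$ has weight more than $M$, Alice sends only a failure flag. Otherwise she assigns a list to each node $v$ with $\bar X_v$ nonempty:
\begin{itemize}
\item the list of a leaf $t$ is the description of $X_t$;
\item the list of an internal node has one item, the total length of the blocks below its left child.
\end{itemize}
Let $S_x$ be the set of all \emph{records} $(v,\varphi(\bar X_v),j,z)$, where $z$ is the $j$-th item in the list of $v$. A record has $b=O(\log(n/\eta))$ bits. Alice sends the sketch of $S_x$ from Fact~\ref{fct:sets}, with error probability $\eta/2$ and
\[\Delta=2k(2M+1+h)=O(k^3\log n).\]
Bob does the same with his set $S_y$.

\paragraph*{\fbox{Decoding.}}
If a flag was sent or the set decoder reports ``error'', we report ``error''. With probability at least $1-\eta$, the fingerprint separates all pairs $\bar X_v\ne\bar Y_v$ and the set decoder does not output a wrong pair. Assume this from now on.

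A node with $\bar X_v=\bar Y_v$ puts the same records in $S_x$ and $S_y$. At any other node the fingerprints differ, so all of its records lie in $S_x\triangle S_y$. Thus $(S_x\setminus S_y,S_y\setminus S_x)$ consists of both parties' lists at the leaves $t$ with $X_t\ne Y_t$ and at their ancestors.

For each such $t$ we learn the descriptions of $X_t$ and $Y_t$, where a missing list means an empty block. We also learn the offset $|X_1\circ\dots\circ X_{t-1}|$. It is $n$ if $X_t$ is empty. Otherwise it is the sum of Alice's items at the nodes where the path from the root to $t$ turns right.

We apply Proposition~\ref{prop:blocks} to each differing pair, and report ``error'' if the distances add up to more than $k$. Otherwise we shift each edit sequence by its offset and output the sequences in decreasing order of $t$. This turns $x$ into $y$ with $\sum_t\ed(X_t,Y_t)$ edits.

Suppose all weights are at most $M$ and $\sum_t\ed(X_t,Y_t)\le k$. Then at most $k$ leaves differ. Each of them, together with its ancestors, accounts for at most $2M+1+h$ records per party. So $|S_x\triangle S_y|\le\Delta$, and we do not report ``error''.

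\paragraph*{\fbox{Size, space, and time.}}
The sketch has $O(\Delta\log(n/\eta))=O(k^3\log n\log(n/\eta))$ bits. Besides the sketch, the encoder keeps a running fingerprint and a partial list for each of the $h+1$ nodes on the path to the current leaf, which fits in the same bound. It adds the records of a node to the sketch when the last block below that node ends, or when the input ends. So one character causes at most $2M+1+h$ insertions. The time bounds now follow from Fact~\ref{fct:sets} and Proposition~\ref{prop:blocks}. Outside the event assumed above, the decoder reports ``error'' if it meets a malformed list or exceeds its time bound.
\end{proof}

\section{Strings of Small Weight}\label{sec:blocks}

\begin{proof}[Proof of Proposition~\ref{prop:blocks}]
Split the positions of $U$ into \emph{pieces}, namely the single active positions and the maximal runs of inactive positions. There are at most $2M+1$ pieces, and the description has one item for each. For an active position $i$, the item is $U[i]$. For a run $[a..c]$, it is the length of the run and the smallest period $\pi\le B$ of $w_a$. Keeping the current window is enough to compute this list in one pass, which proves Item (1).

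We claim that $\pi$ is a period of $w_i$ for every $i\in[a..c]$. Suppose this holds for some $i<c$. The string $U[i-L+2..i]\circ U[i+1-\pi]$ has period $\pi$, and $w_{i+1}$ has some period $\pi'\le B$. These two strings agree in their first $L-1=2B$ positions, so they are equal by Fact~\ref{fct:FW}. The claim follows by induction. In particular,
\begin{equation}\label{eq:run}
U[i]=U[i-\pi]\quad\text{for all }i\in[a..c].
\end{equation}

For Item (2), it suffices to answer the queries of Fact~\ref{fct:LV} in $\poly(k\log n)$ time.
\begin{itemize}
\item \textbf{Characters.} If $i\le0$ or $i$ is active, we know $U[i]$. If $i$ lies in a run $[a..c]$, then \eqref{eq:run} gives $U[i]=U[a-\pi+((i-a)\bmod\pi)]$. The new index lies in an earlier piece or in the padding, so at most $2M+1$ such steps find $U[i]$.
\item \textbf{$\LCE$ values.} Lay the two suffixes side by side, truncate the longer one, and split both wherever a piece of either one ends. This gives $O(M)$ pairs of equal-length strings. By \eqref{eq:run}, each of these strings has a period at most $B$. By Fact~\ref{fct:FW}, comparing the first $2B$ characters of each pair finds the first mismatch, if there is one.\qedhere
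\end{itemize}
\end{proof}

\section{Discussion}\label{sec:discussion}

We close with three remarks, none of which is needed for Theorem~\ref{thm:main}.
\begin{itemize}
\item \textbf{Fewer random bits.} As in \cite{CGK16,JNW21}, Nisan's generator \cite{Nis92} shortens the public random string. For fixed $x,y,\psi$, the two items of Lemma~\ref{lem:key} can be tested by a read-once branching program of width $\poly(n)$ that scans the lotteries in order. It remembers where the two current blocks start, the earliest winning position seen so far in each suffix, the sum of the distances so far, and whether some block was too heavy. So a seed of $O(\log^2n)$ bits per trial keeps the success probability above $1/2$. The seeds fit in the encoder's space.
\item \textbf{Other alignments.} The bounds on bad cuts use only that the alignment has at most $k$ edits. So for any fixed alignment with at most $k$ edits, with probability at least $0.8$ it aligns $X_t$ with $Y_t$ for every $t$.
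\item \textbf{Dependence on $k$.} Each edit makes up to $L=\Theta(k)$ columns dirty, which is why our blocks have weight $\tilde O(k^2)$. The blocks of \cite{BK23} have descriptions of size $\tilde O(k)$. We leave open whether an equally short argument achieves that size.
\end{itemize}

\appendix
\section[Proof of the Set Reconciliation Fact]{Proof of Fact~\ref{fct:sets}}\label{app:sets}

\begin{proof}
Let $\mathbb F$ be the smallest field of characteristic $3$ with $|\mathbb F|\ge2^{b+1}/\eta$, and identify $\bin^b$ with a set of nonzero elements of $\mathbb F$. Let $\chi_S(u)=\prod_{a\in S}(u-a)$. The sketch consists of the power sums $\sum_{a\in S}a^j$ for $0\le j<2\Delta$ and the value $\chi_S(r)$ at a public uniform $r\in\mathbb F$. Inserting an element takes $O(\Delta)$ field operations.

The differences between the power sums of $S$ and $S'$ are $\sum_{a\in S\triangle S'}\pm a^j$, where the sign tells which set contains $a$. This sequence is linearly recurrent with minimal polynomial $\chi_{S\triangle S'}$. If $|S\triangle S'|\le\Delta$, the Berlekamp--Massey algorithm \cite{Mas69} finds that polynomial from the first $2\Delta$ terms. Its roots can be found in deterministic polynomial time because the characteristic is fixed \cite{Ber70}. Solving a Vandermonde system then gives the signs.

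The decoder always runs this procedure. It reports ``error'' unless the result is a pair of disjoint sets $D,D'\subseteq\bin^b$ with
\[\chi_S(r)\,\chi_{D'}(r)=\chi_{S'}(r)\,\chi_D(r).\]
The pair $(D,D')$ does not depend on $r$. The two sides are polynomials in $r$ of degree at most $2^{b+1}$, and they are identical exactly when $(D,D')=(S\setminus S',S'\setminus S)$. So the right pair always passes the test, and a wrong pair passes with probability at most $\eta$.
\end{proof}

\end{document}
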